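\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\qed}{\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{\large\bf Existence of bicolorable Steiner triple systems\\ with a prescribed number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} A Steiner triple system of order $v$ (briefly STS$(v)$) is $m$-bicolorable if its points can be partitioned into $m$ nonempty classes so that each triple meets exactly two of them. We introduce auxiliary designs called bicolored packings and give constructions that enlarge them one class at a time. With these we prove the 1999 conjecture of Colbourn, Dinitz and Rosa, which describes all orders and class sizes of $3$-bicolorable systems. We also prove that, for any $\varepsilon>0$ and every sufficiently large $v\equiv1,3\pmod 6$, an $m$-bicolorable STS$(v)$ exists for every $m\geq4$ with $2^m\leq(1-\varepsilon)v$. Since $2^m\leq v+1$ is necessary, the possible numbers of colors are thereby determined for almost all orders.

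\section{Introduction}

In a weak coloring of a design no block is monochromatic. Voloshin's theory of mixed hypergraphs \cite{vo} adds the opposite requirement, that no block has all its points colored differently. For triple systems the two requirements together say that each block receives exactly two colors. Such colorings were studied by Milazzo and Tuza \cite{mt} and by Colbourn, Dinitz and Rosa \cite{cdr}. Much of the later work concerns the orders $2^h-1$ and the extension of a coloring through the doubling construction (see, e.g., \cite{bgg,bgmv,ggm}).

A \emph{Steiner triple system} STS$(v)$ is a set of $v$ \emph{points} with a family of $3$-subsets (called \emph{triples}) that covers every pair of points exactly once. It exists if and only if $v\equiv1,3\pmod6$, and such $v$ are called \emph{admissible}. An \emph{$m$-bicoloring} is a partition of the points into $m$ nonempty \emph{classes} such that every triple meets exactly two classes. The list of class sizes is its \emph{type}. A system with an $m$-bicoloring is \emph{$m$-bicolorable}.

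In a bicoloring of type $(c_1,\ldots,c_m)$ each triple contains exactly one pair lying inside a class. Hence $\sum_i\binom{c_i}{2}=v(v-1)/6$, that is,
\begin{equation}\label{split}
3(c_1^2+\cdots+c_m^2)=v^2+2v.
\end{equation}
A list of $m$ positive integers that has odd sum $v$ and satisfies (\ref{split}) is called an \emph{$m$-split} of $v$. Two necessary conditions on the order are known.

\begin{lemma}\label{upper}{\rm\cite{mt}}
If an $m$-bicolorable STS$(v)$ exists, then $2^m\leq v+1$.
\end{lemma}

\begin{lemma}\label{norm}{\rm\cite{cdr}}
If a $3$-bicolorable STS$(v)$ exists, then every prime congruent to $5$ modulo $6$ has even exponent in $v$.
\end{lemma}

Colbourn, Dinitz and Rosa gave a product construction for $3$-bicolorable systems, settled the small orders by computer, and made a conjecture for the rest.

\begin{theorem}\label{small}{\rm\cite{cdr}}
For admissible $v<1000$, every $3$-split of $v$ is the type of a bicoloring of some STS$(v)$.
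\end{theorem}

\begin{conjecture}\label{conj}{\rm\cite{cdr}}
For every admissible $v$, every $3$-split of $v$ is the type of a bicoloring of some STS$(v)$.
\end{conjecture}

For more than three colors, \cite{cdr} treats small orders, and recursive constructions give infinite families. To our knowledge, no $m$ was known for which $m$-bicolorable systems exist for all large admissible orders.

We prove Conjecture \ref{conj}. Our construction handles every $v>1000$, and Theorem \ref{small} supplies the remaining orders. We then show that from four colors on, the bound of Lemma \ref{upper} is asymptotically the only restriction: for large admissible $v$, every $m\geq4$ with $2^m\leq(1-\varepsilon)v$ occurs. This second result uses no computation.

Section 2 fixes terminology and quotes two theorems on edge-colorings. Section 3 develops the constructions for bicolored packings, and Section 4 provides the splits to which they will be applied. The two existence theorems are proved in Section 5, and Section 6 draws the consequences.

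\section{Bicolored packings}

All graphs are simple. The degree of $u$ in a graph $L$ is $d_L(u)$, and $\Delta(L)$ is the maximum degree. We need the following two results.

\begin{lemma}\label{vizing}{\rm\cite{vi}}
Every graph $L$ has a proper edge-coloring with $\Delta(L)+1$ colors.
\end{lemma}

\begin{lemma}\label{factor}{\rm\cite{ch,nv}}
A regular graph of even order $r$ and degree at least $(\sqrt7-1)r/2$ has a $1$-factorization. In particular, degree at least $5r/6$ suffices.
\end{lemma}

A \emph{packing} is a family of triples that covers each pair at most once. Let $U$ be partitioned into classes of sizes $c_1,\ldots,c_k$. A \emph{bicolored packing} BP$(c_1,\ldots,c_k)$ is a packing on $U$ such that\smallskip

(1) every triple meets exactly two classes;\smallskip

(2) every pair of points from different classes is covered.\smallskip

\noindent Its \emph{leave} is the graph on $U$ formed by the uncovered pairs. Each edge of the leave lies inside a class, and a BP whose leave has no edges is a bicolored STS. We allow $k=0$.

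\begin{lemma}\label{count}
Let $L$ be the leave of a BP$(c_1,\ldots,c_k)$ on $U$. Then every degree of $L$ is congruent to $|U|-1$ modulo $2$. If $(c_1,\ldots,c_k,c_{k+1},\ldots,c_m)$ is a split, then
$$2|E(L)|=\sum_{i=k+1}^{m}c_i(c_1+\cdots+c_{i-1}+1-c_i).$$
\end{lemma}

\Proof A triple covers two pairs at each of its points, which gives the parity. It also covers one pair inside a class and two pairs between classes. Therefore
$$2|E(L)|=\sum_{i\leq k}c_i(c_i-1)-\sum_{j<i\leq k}c_jc_i=\sum_{i=1}^kc_i(c_i-1-c_1-\cdots-c_{i-1}).$$
The same sum taken up to $m$ equals $(3\sum c_i^2-v^2-2v)/2$, which is zero by (\ref{split}). \qed

\begin{lemma}\label{odd}
The number of odd entries of a split is congruent to $1$ modulo $4$.
\end{lemma}

\Proof Since $v$ is odd, $3\sum c_i^2=(v+1)^2-1\equiv3\pmod4$. \qed

Our first construction is the classical doubling construction, with some $1$-factors left unused.

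\begin{construction}\label{ext1}{\rm(Extension-I)}
Suppose that a BP$(c_1,\ldots,c_k)$ on $U$ has leave $L$, and let $n>|U|$ be even. Then there is a BP$(c_1,\ldots,c_k,n)$ whose leave consists of $L$ and an $(n-1-|U|)$-regular graph on the new class.
\end{construction}

\Proof Take a $1$-factorization of the complete graph on $n$ new points, and assign distinct factors $F_u$ to the points $u\in U$. Add the triples $\{u,x,y\}$ with $xy\in F_u$. \qed

\begin{example}\label{power}
For every $j\geq1$, some STS$(2^j-1)$ has a bicoloring of type $(1,2,4,\ldots,2^{j-1})$.
\end{example}

\Proof Begin with one point and apply Construction \ref{ext1} repeatedly with $n=|U|+1$. \qed

\section{Constructions}

Construction \ref{ext1} never removes an edge from the leave. We now show how a new class can cover a prescribed part of the leave, and then how the last classes complete the system.

\subsection{Mixed packings}

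Let $U$ and $X$ be disjoint sets. A packing on $U\cup X$ is \emph{mixed} if each of its triples meets both $U$ and $X$. For a mixed packing we use the following notation:
\begin{itemize}
\item $H$ is the graph of covered pairs inside $X$;
\item for $u\in U$, $M(u)$ is the set of $x\in X$ such that $ux$ is not covered;
\item for $x\in X$, $e(x)$ is the number of triples consisting of $x$ and two points of $U$.
\end{itemize}

We modify mixed packings by path switching, a technique used for embedding partial triple systems in \cite{ahm,bh}. Fix distinct $x,x'\in X$. On the remaining points, join $y$ and $z$ by a red edge if $\{x,y,z\}$ is a triple, and by a blue edge if $\{x',y,z\}$ is a triple. The nontrivial components of this graph are alternating paths and cycles. An \emph{$(x,x')$-switch} interchanges $x$ and $x'$ in all triples belonging to one component.

\begin{lemma}\label{switch}
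An $(x,x')$-switch produces a mixed packing with the same number of triples, the same covered pairs among the points other than $x,x'$, and the same numbers $|M(u)|$. Moreover:

$(1)$ if $e(x)\geq e(x')+2$, some $(x,x')$-switch lowers $e(x)$ by one and raises $e(x')$ by one;

$(2)$ if $x\in M(u)$ and $x'\notin M(u)$, some $(x,x')$-switch replaces $x$ by $x'$ in $M(u)$, and either leaves $H$ unchanged or replaces one of $xy,x'y$ by the other for a single $y\in X$.
\end{lemma}

\Proof If $y$ has degree two in the component, then $xy$ and $x'y$ are each covered once, both before and after the switch. Suppose that $y$ is an end of the component, say on a red edge. Then $x'y$ is uncovered: there is no blue edge at $y$, and $\{x,x',y\}$ is not a triple because $xy$ lies in the red one. The switch covers $x'y$ and uncovers $xy$. No other pair is affected, and the first assertion follows.

(1) For a point $y$ of a component, let $\epsilon(y)$ be its red degree minus its blue degree. No edge has both ends in $X$. Hence the number of red edges of the component inside $U$, minus the number of blue ones, is
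$$\frac12\Big(\sum_{y\in U}\epsilon(y)-\sum_{y\in X}\epsilon(y)\Big).$$
Only the two ends of a path contribute, so this integer is $0$ or $\pm1$. Its sum over all components is $e(x)-e(x')$. Switch a component for which it equals $1$.

(2) The pair $ux'$ is covered and $ux$ is not, so $u$ is an end of a path. Switch this path. The graph $H$ can change only at its other end. \qed

The next lemma is the main tool of the paper.

\begin{lemma}\label{absorb}
Let $L$ be a graph on $U$, and let $X$ be an $n$-set disjoint from $U$. Put $\delta=|U|-2|E(L)|/n$. Suppose that $n-d_L(u)$ is even and at least $4$ for every $u\in U$, and that $n\geq4\delta+25$. Then there is a mixed packing such that

$(1)$ the covered pairs inside $U$ are exactly the edges of $L$;

$(2)$ every pair between $U$ and $X$ is covered;

$(3)$ the degrees of $H$ have average $\delta$, are congruent to $|U|$ modulo $2$, and differ by at most $2$.
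\end{lemma}

\Proof In a mixed packing satisfying (1), $|M(u)|\equiv n-d_L(u)\equiv0\pmod2$ for all $u$. Call such a packing \emph{good} if no set $M(u)$ has size $2$. By Lemma \ref{vizing}, the edges of $L$ can be properly colored with the points of $X$. Adjoining to each edge its color gives a good packing.

Among the good packings with the most triples, choose one that minimizes $\sum_xe(x)^2$. By Lemma \ref{switch}(1) the numbers $e(x)$ differ by at most one. Their sum is $|E(L)|$, so the numbers $|U|-2e(x)$ have average $\delta$ and differ by at most two. Counting the covered pairs between $x$ and $U$ gives
\begin{equation}\label{deg}
d_H(x)\leq|U|-2e(x)\leq\delta+2.
\end{equation}
If every $M(u)$ is empty, then the first inequality is an equality for all $x$, and we are done.

Suppose instead that $|M(u)|\geq4$ for some $u$. If $|M(u)|\geq6$, then $M(u)$ is a clique of $H$, since otherwise we could add a triple through $u$ and keep the packing good. Thus $|M(u)|\leq\delta+4$ in all cases.

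Fix a $4$-subset $F$ of $M(u)$. As long as the induced graph $H[F]$ has a vertex $x$ of degree at least two, perform the following step. Choose $x'\in X\setminus M(u)$ with no $H$-neighbor in $F\setminus\{x\}$, make the switch of Lemma \ref{switch}(2), and replace $x$ by $x'$ in $F$. After the switch $x'$ has at most one neighbor in $F$, and the edges among the other three points of $F$ are unchanged. So each step lowers the number of edges of $H[F]$. This number is at most six initially and at least two before each step, so there are at most five steps.

A step raises each degree of $H$ by at most one. By (\ref{deg}), all degrees are therefore at most $\delta+6$ before each step. The number of points excluded in the choice of $x'$ is at most
$$(\delta+4)+3(\delta+6)<n,$$
so the choice is always possible.

When the process stops, the packing is still good and has the same number of triples, and $H[F]$ has maximum degree at most one. Hence $F$ splits into two uncovered pairs. If $|M(u)|=4$, adjoin $u$ to both pairs. If $|M(u)|\geq6$, adjoin $u$ to one of them. In either case we get a good packing with more triples, a contradiction. \qed

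\subsection{Adding classes}

\begin{construction}\label{ext2}{\rm(Extension-II)}
Suppose that a BP$(c_1,\ldots,c_k)$ on $U$ exists. Let $n\geq4|U|+25$, where $n$ and $|U|$ are not both odd. Then a BP$(c_1,\ldots,c_k,n)$ exists.
\end{construction}

\Proof If $n$ is even, let $L$ be the edgeless graph on $U$. If $n$ is odd, let $L$ be the leave, whose degrees are odd by Lemma \ref{count}. In both cases Lemma \ref{absorb} applies, since $\delta\leq|U|$. Every edge of $L$ lies inside a class, so each triple of the resulting mixed packing meets exactly two classes. Add these triples to the given BP. \qed

\begin{construction}\label{comp1}{\rm(Completion-I)}
Let $(c_1,\ldots,c_k,r)$ be a split of $v$, with $r$ even and $r\geq63$. Suppose that there is a BP$(c_1,\ldots,c_k)$ whose leave $L$ has $\Delta(L)\leq r-4$ and at least $5r/6$ isolated vertices. Then some STS$(v)$ has a bicoloring of type $(c_1,\ldots,c_k,r)$.
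\end{construction}

\Proof Let $U$ be the point set of the BP. Let $f$ be the number of isolated vertices of $L$, and let $U_1$ be the set of its other vertices. Since $|U|$ is odd, Lemma \ref{count} shows that $L$ has even degrees and that $2|E(L)|=r(|U|+1-r)$.

Apply Lemma \ref{absorb} to the graph $L$ on $U_1$ and a new $r$-set $X$. This is possible because
$$\delta=|U_1|-(|U|+1-r)=r-1-f\leq r/6-1,$$
so that $4\delta+25\leq r$. Here $\delta$ is an integer congruent to $|U_1|$ modulo $2$. Part (3) of the lemma therefore forces $H$ to be $\delta$-regular.

The complement of $H$ on $X$ is $f$-regular, and by Lemma \ref{factor} it splits into $f$ one-factors. Assign these to the $f$ isolated vertices, and form triples as in Construction \ref{ext1}. Every pair is now covered exactly once, and every triple meets two classes. \qed

The last construction adds two classes. The first of them absorbs the leave, except for a clique that is kept for the second.

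\begin{construction}\label{comp2}{\rm(Completion-II)}
Let $(c_1,\ldots,c_k,q,r)$ be a split of $v$, with $r$ even and $q,r\geq75$. Let $t$ be a positive odd integer, and put
$$p=c_1+\cdots+c_k,\qquad \sigma=\frac{r(r-p-1)+t(t-1)}{q}.$$
Suppose that

$(1)$ there is a BP$(c_1,\ldots,c_k)$ whose leave $L$ contains a copy of $K_t$ and has $\Delta(L)\leq q-4$;

$(2)$ $\sigma\geq4$ and $q-r+\sigma\leq q/6$;

$(3)$ $t\leq r/6$ and $p-t\geq5r/6$.

\noindent Then some STS$(v)$ has a bicoloring of type $(c_1,\ldots,c_k,q,r)$.
\end{construction}

\Proof Let $L'$ be obtained from $L$ by deleting the edges of the $K_t$. Since $p+q$ and $t$ are odd, Lemma \ref{count} shows that all degrees of $L'$ are congruent to $q$ modulo $2$, and that
$$2|E(L')|=q(p+1-q)+r(p+q+1-r)-t(t-1).$$
Consequently
$$\delta=p-2|E(L')|/q=q-r-1+\sigma<q/6,$$
and $q\geq4\delta+25$. Apply Lemma \ref{absorb} to $L'$ and a new $q$-set $X$. We obtain a BP$(c_1,\ldots,c_k,q)$ whose leave consists of the $K_t$, the complement of $H$ on $X$, and $p-t$ further isolated vertices.

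On $X$, the degrees of this leave are even, differ by at most two, and have average $q-1-\delta=r-\sigma\leq r-4$. As $r-4$ is even, none of them exceeds $r-4$. Also $t-1\leq r-4$. Construction \ref{comp1} completes the system. \qed

\section{Splits with prescribed proportions}

For $m\geq4$ we will fix all but four entries of a split. The remaining four then have a given sum and a given sum of squares, and we need them to be close to given proportions. This follows from Duke's theorem on lattice points on spheres \cite{du}, in a form with a congruence condition (see also \cite{ds}). We include the standard deduction of that form.

\begin{lemma}\label{sphere}
Fix $h\in\{1,-1\}^3$, and let $E_N=\{\xi\in\mathbb Z^3:|\xi|^2=N,\ \xi\equiv h\pmod4\}$. As $N\to\infty$ with $N\equiv3\pmod8$, the sets $N^{-1/2}E_N$ become equidistributed on the unit sphere.
\end{lemma}

\Proof Every representation of $N$ as a sum of three squares has odd entries, and sign changes permute the eight choices of $h$. So $E_N$ contains one eighth of all representations. By the formula of Gauss and Siegel's bound \cite{si}, $|E_N|\gg_\varepsilon N^{1/2-\varepsilon}$.

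Let $P$ be a homogeneous harmonic polynomial of degree $\nu\geq1$. By \cite[Section 2]{sh}, the series $\sum_{\xi\equiv h\,({\rm mod}\,4)}P(\xi)e^{2\pi i|\xi|^2z}$ is a cusp form of weight $\kappa=\nu+3/2\geq5/2$, with real character and level a power of $2$. For odd $N$, the $N$th coefficient of such a form is $O(N^{\kappa/2-2/7+\varepsilon})$. This is the bound of Iwaniec and Duke \cite{iw,du} for squarefree $N$, and it extends to all $N$ prime to the level by the Shimura correspondence and Deligne's bound. Thus
$$\sum_{\xi\in E_N}P(\xi/\sqrt N)=O(N^{13/28+\varepsilon})=o(|E_N|),$$
and Weyl's criterion applies. \qed

\begin{lemma}\label{four}
Let $\gamma_1,\ldots,\gamma_4$ be real numbers with sum $1$, not all equal. Let $(S,T)$ run through a sequence of pairs of odd integers with $S\to\infty$ and $T/S^2\to\sum\gamma_i^2$. Then, for all but finitely many terms, there are integers $n_1,\ldots,n_4$ such that
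$$\sum n_i=S,\qquad\sum n_i^2=T,\qquad n_i/S\to\gamma_i\quad(1\leq i\leq4).$$
\end{lemma}

\Proof We use Cauchy's substitution. Put $N=4T-S^2$, so that $N\equiv3\pmod8$. The vector
$$\omega=(\gamma_1+\gamma_2-\gamma_3-\gamma_4,\ \gamma_1-\gamma_2+\gamma_3-\gamma_4,\ \gamma_1-\gamma_2-\gamma_3+\gamma_4)$$
satisfies $|\omega|^2=4\sum\gamma_i^2-1>0$, and $N/S^2\to|\omega|^2$. By Lemma \ref{sphere} there are integers $\xi_1,\xi_2,\xi_3$, each congruent to $S$ modulo $4$, with $\sum\xi_i^2=N$ and $(\xi_1,\xi_2,\xi_3)/S\to\omega$. The required integers are
$$\frac{S+\xi_1+\xi_2+\xi_3}{4},\quad\frac{S+\xi_1-\xi_2-\xi_3}{4},\quad\frac{S-\xi_1+\xi_2-\xi_3}{4},\quad\frac{S-\xi_1-\xi_2+\xi_3}{4}.$$
\qed

\section{Main results}

\subsection{The case of three colors}

Throughout this subsection $(a,b,c)$ is a $3$-split of $v>1000$ with $a\geq b\geq c$. By Lemma \ref{odd}, exactly one entry is odd. Put $x=a-b$, $y=b-c$ and $g=a-c$. Equation (\ref{split}) becomes
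\begin{equation}\label{form}
v=x^2+xy+y^2,
\end{equation}
and so $\sqrt v\leq g\leq2\sqrt{v/3}$. The deviations of $a,b,c$ from $v/3$ have sum $0$ and sum of squares $2v/3$, whence $c\geq(v-2\sqrt v)/3$. Since $\sqrt v>31.6$, we get
\begin{equation}\label{est}
c>310,\qquad 32\leq g<c/8,\qquad a<9c/8.
\end{equation}

We apply Construction \ref{comp2} with $k=1$ to a suitable ordering $(p,q,r)$ of $(a,b,c)$. The BP$(p)$ has no triples and its leave is $K_p$. So condition (1) follows from condition (3) whenever $q-p\geq3$.

\begin{lemma}\label{three1}
If $b$ is even and $y\geq6$, or if $b$ is odd and $y\geq3$, then some STS$(v)$ has a bicoloring of type $(a,b,c)$.
\end{lemma}

\Proof Take $t=1$ and $p=c$. By (\ref{est}), $p-1>8a/9-1\geq5a/6$. Hence condition (3) holds for either choice of $r$.

When $b$ is even, take $(q,r)=(a,b)$. Then $q-p=g\geq3$ and $\sigma=b(y-1)/a>40/9$. Also $q-r+\sigma\leq x+y=g<q/8$.

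When $b$ is odd, $a$ is even, and we take $(q,r)=(b,a)$. Then $q-p=y\geq3$ and $\sigma=a(g-1)/b\geq31$. Also $q-r+\sigma\leq\sigma<9g/8<9q/64$.

In both cases conditions (1) and (2) hold as well. \qed

In the remaining cases the two smaller classes have nearly equal sizes. Here we use the clique to make $\sigma$ large enough.

\begin{lemma}\label{three2}
If $b$ is even and $y\leq5$, or if $b$ is odd and $y=1$, then some STS$(v)$ has a bicoloring of type $(a,b,c)$.
\end{lemma}

\Proof Take $(p,q,r)=(c,a,b)$ when $b$ is even, and $(p,q,r)=(b,a,c)$ when $b$ is odd. Then $r$ is even, $q-p\geq g-1\geq3$, and $j=r-p$ lies between $-1$ and $5$.

Let $t$ be the least positive odd integer with $t(t-1)\geq4q-(j-1)r$. This inequality says that $\sigma\geq4$. By (\ref{est}) we have $4q<4.5r$ and $r>310$. Therefore
$$t+j\leq\sqrt{4.5r}+8\leq r/6\quad\mbox{if }j\geq1,\qquad t\leq\sqrt{6.5r}+3\leq r/6\quad\mbox{if }j\leq0.$$
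In either case $t\leq r/6$ and $p-t=r-j-t\geq5r/6$. Finally, since $r\leq q$,
$$q-r+\sigma\leq q-r+\max(j,0)+t^2/q\leq g+q/36<q/8+q/36<q/6.$$
All conditions of Construction \ref{comp2} are met. \qed

\begin{theorem}\label{main3}
Every $3$-split of $v$ is the type of a bicoloring of some STS$(v)$. That is, Conjecture \ref{conj} is true.
\end{theorem}

\Proof An integer $v$ that has a split is admissible, by (\ref{split}). For $v<1000$ use Theorem \ref{small}. For $v>1000$, note that $y$ is odd whenever $b$ is odd. So Lemmas \ref{three1} and \ref{three2} cover all cases. \qed

\subsection{The case of four or more colors}

In the next two lemmas $(v,m)$ runs through a sequence of pairs with $v$ admissible, $m\geq4$, $v\to\infty$ and $2^m/v\to\lambda$. Limits refer to this sequence, and inequalities are asserted for all but finitely many of its terms.

When $\lambda=0$, we put almost all points in three classes of nearly equal size.

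\begin{lemma}\label{zero}
If $\lambda=0$, then an $m$-bicolorable STS$(v)$ exists for all but finitely many terms.
\end{lemma}

\Proof Construction \ref{ext1} gives a BP$(2,4,\ldots,2^{m-4})$, which is empty if $m=4$. It has $w=2^{m-3}-2=o(v)$ points. The integers
$$S=v-w,\qquad T=\frac{v^2+2v}{3}-\sum_{i=1}^{m-4}4^i$$
are odd, and $T/S^2\to1/3$. Put $\eta=10^{-4}$, $\beta=(1-\eta)/3$ and $\theta=\sqrt{(\eta-2\eta^2)/3}$, so that $0.005<\theta<0.006$. The numbers $\eta,\beta-\theta,\beta,\beta+\theta$ have sum $1$ and sum of squares $1/3$. By Lemma \ref{four} there is an $m$-split $(2,4,\ldots,2^{m-4},d,c,b,a)$ of $v$ with
$$(d,c,b,a)/v\to(\eta,\beta-\theta,\beta,\beta+\theta).$$
By Lemma \ref{odd} it has exactly one odd entry.

Since $d\geq4w+25$ and $c\geq4(w+d)+25$, two applications of Construction \ref{ext2} give a BP$(2,4,\ldots,2^{m-4},d,c)$. Its leave has maximum degree less than $c$.

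Write $\{q,r\}=\{a,b\}$ with $r$ even, and apply Construction \ref{comp2} with $t=1$ and $p=w+d+c$. Condition (1) holds because $q-c\to\infty$. We also have
$$0.33v<q,r<0.34v,\qquad 0.004v<r-p<0.012v.$$
Hence $\sigma\to\infty$, $q-r+\sigma<0.03v<q/6$ and $p-1>5r/6$. These give conditions (2) and (3). \qed

When $\lambda>0$, we perturb the type in Example \ref{power}.

\begin{lemma}\label{positive}
If $0<\lambda<1$, then an $m$-bicolorable STS$(v)$ exists for all but finitely many terms.
\end{lemma}

\Proof Put $j=m-8$. Then $j\to\infty$ and $v/2^j\to256/\lambda$. We look for a split of the form
\begin{equation}\label{type}
(1,2,\ldots,2^{j-1},\ c_1,c_2,c_3,c_4,\ z,2z,4z,\ r),\qquad z=2^j+c_1+c_2+c_3+c_4.
\end{equation}

(1) We first choose the proportions. Let $\Omega$ be the convex set of all $\gamma\in\mathbb R^4$ with $\gamma_i>1+\gamma_1+\cdots+\gamma_{i-1}$ for $1\leq i\leq4$. For $\gamma\in\Omega$ put
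$$\mu=1+\sum_i\gamma_i,\qquad\Lambda=\sum_i\gamma_i(\gamma_i-1-\gamma_1-\cdots-\gamma_{i-1}),\qquad\rho=4\mu+\sqrt{16\mu^2-\Lambda}.$$
Then $0<\Lambda<\mu^2$ and $7\mu<\rho<8\mu$. The function $8\mu+\rho$ is continuous and unbounded on $\Omega$, and it tends to $256$ at the boundary point $(1,2,4,8)$. So we can fix $\gamma\in\Omega$ with $8\mu+\rho=256/\lambda$. From $2\Lambda=1+3\sum\gamma_i^2-\mu^2$ and $\Lambda=\rho(8\mu-\rho)$ we obtain
\begin{equation}\label{limit}
\sum_i\gamma_i^2=\frac{(8\mu+\rho)^2-1}{3}-21\mu^2-\rho^2.
\end{equation}

(2) Next we choose the integers. Take $S$ odd with $2S/2^j\to\mu-1$. Put $z=2^j+2S$ and $r=v+1-8z$. Then $r$ is even, $z/2^j\to\mu$ and $r/2^j\to\rho$. Define $T$ by
$$4T=\frac{(v+1)^2-4^j}{3}-21z^2-r^2.$$
Modulo $8$, the first term on the right and $r^2$ are both congruent to $(v+1)^2$. Also $21z^2\equiv4\pmod8$, because $z\equiv2\pmod4$. So $T$ is an odd integer. By (\ref{limit}), $4T/4^j\to\sum\gamma_i^2$.

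Apply Lemma \ref{four} to the numbers $\gamma_i/(\mu-1)$, and put $c_i=2n_i$. These are even integers with $\sum c_i=2S$, $\sum c_i^2=4T$ and $c_i/2^j\to\gamma_i$. By the definitions of $r$ and $T$, the list (\ref{type}) is an $m$-split of $v$.

(3) Finally we build the system. Since $\gamma\in\Omega$, each $c_i$ exceeds the sum of the entries before it in (\ref{type}). Each of $z,2z,4z$ exceeds that sum by exactly one. Starting from Example \ref{power}, seven applications of Construction \ref{ext1} give a BP with all classes of (\ref{type}) except the last. The edges of its leave lie in the four classes of sizes $c_i$. So the leave has maximum degree less than $z$, and it has at least $7z$ isolated vertices. As $7z<r<8z$, we have $z\leq r-4$ and $7z\geq5r/6$. Construction \ref{comp1} now applies. \qed

\begin{theorem}\label{mainm}
For every $\varepsilon>0$ there is a $v_0$ with the following property. If $v\geq v_0$ is admissible, $m\geq4$ and $2^m\leq(1-\varepsilon)v$, then an $m$-bicolorable STS$(v)$ exists.
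\end{theorem}

\Proof Otherwise there is a sequence of counterexamples $(v,m)$ with $v\to\infty$. Along a subsequence, $2^m/v$ tends to some $\lambda\in[0,1-\varepsilon]$. This contradicts Lemma \ref{zero} or Lemma \ref{positive}. \qed

\section{Concluding remarks}

Theorem \ref{main3} gives the exact spectrum for three colors.

\begin{theorem}\label{spectrum}
A $3$-bicolorable STS$(v)$ exists if and only if $v\geq7$, $v\equiv1,3\pmod6$, and every prime congruent to $5$ modulo $6$ has even exponent in $v$.
\end{theorem}

\Proof Necessity follows from Lemmas \ref{upper} and \ref{norm}. Conversely, it is classical that such a $v$ has the form (\ref{form}) with integers $x,y\geq0$. Then $v\equiv(x-y)^2\pmod3$. After interchanging $x$ and $y$ if necessary, we have $v\equiv x-y\pmod3$. So $c=(v-x-2y)/3$ is an integer, and it is positive because $x+2y\leq2\sqrt v<v$. Now $(c+x+y,c+y,c)$ is a $3$-split of $v$, and Theorem \ref{main3} applies. \qed

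Let $\mathcal M(v)$ be the set of all $m$ for which an $m$-bicolorable STS$(v)$ exists. For $v\geq7$, equation (\ref{split}) excludes $m\leq2$, and Theorem \ref{spectrum} decides $m=3$. The larger values are described by the following result.

\begin{theorem}
Let $h=\lfloor\log_2(v+1)\rfloor$. For every sufficiently large admissible $v$,
$$\{4,5,\ldots,h-1\}\subseteq\mathcal M(v)\subseteq\{3,4,\ldots,h\}.$$
Moreover, the admissible $v$ with $h\notin\mathcal M(v)$ form a set of density zero.
\end{theorem}

\Proof The inclusions follow from Lemma \ref{upper} and from Theorem \ref{mainm} with $\varepsilon=1/3$. For any $\varepsilon\in(0,1/2)$, a large admissible $v$ with $h\notin\mathcal M(v)$ satisfies $2^h-1\leq v<2^h/(1-\varepsilon)$. The integers in these intervals have upper density $O(\varepsilon)$, and $\varepsilon$ is arbitrary. \qed

Three questions remain. We have not decided whether $h\in\mathcal M(v)$ when $v$ is only slightly larger than $2^h-1$. The constant $v_0$ in Theorem \ref{mainm} is ineffective, because Lemma \ref{sphere} uses Siegel's bound, and an explicit value would be of interest. Finally, for $m\geq4$ we have realized only some of the $m$-splits, and it is open which of them are types of bicolorings.

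\end{document}
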